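\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\title{Rotating Waves on the Infinite Square Lattice:\\ A Short Existence Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the anti-continuum limit, rotating waves of the Ginzburg-Landau lattice are described by an infinite system of coupled phase equations. Bramburger proved that this system has a rotating wave solution by comparing solutions on finite lattices of increasing size. Here we prove his theorem in two short steps: minimize an energy over the phase patterns having the rotational symmetry, then pass to a subsequence. The coupling function need only be continuous, odd and periodic. Under the original monotonicity assumption, a separate elementary iteration recovers the bounds and the ordering of the phases as well.
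\end{abstract}

\section{Introduction}

Rotating waves are among the most familiar patterns of oscillatory chemical and biological media. In a continuous medium they are usually studied through the Euclidean symmetry of the model. A square lattice admits only quarter turns, and so even the existence of such waves calls for a different argument.

For phase oscillators on a finite square lattice, existence was proved by Paullet and Ermentrout \cite{PE}, who reduced the equations to one eighth of the square and followed a monotone trajectory to equilibrium. Bramburger \cite[Theorem~5.1]{B1} obtained the result on all of $\mathbb{Z}^2$, and it is the starting point of his later work on persistence and stability \cite{B2,B3}. His proof, which is the only one we know of, uses Taylor expansions and first-contact arguments to show that the finite-lattice trajectories are monotone in time and along rows \cite[Lemmas~4.1--4.3]{B1}. A nested induction over cells and columns then shows that the equilibria increase with the size of the lattice \cite[Lemmas~5.2--5.4]{B1}, so that they converge.

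Our proof uses neither monotonicity nor a reduced system. The phase equations are the critical point equations of an energy, and the symmetry which defines a rotating wave may be imposed before minimizing. Since phases lie on a circle, compactness supplies both the minimizers and their limit.

The ingredients are classical. The gradient structure of such oscillator networks is well known; see \cite{DE,MR}. That a minimizer among symmetric patterns is a true critical point is an instance of Palais' principle of symmetric criticality \cite{Palais}, which here is a one-line computation. Taking limits of finite-volume minimizers is the usual way to construct ground states of lattice models. In a related setting, Hudson and Ortner \cite{HO} used energy minimization to construct screw dislocations on an infinite lattice. None of these results is assumed below.

\subsection{The Model}

For $p,q\in\mathbb{Z}^2$ we write $q\sim p$ if $q$ is one of the four nearest-neighbours of $p$. The Ginzburg-Landau lattice with coupling strength $\alpha>0$ and frequency $\omega>0$ is
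\begin{equation}\label{GL}
	\dot z_p=\alpha\sum_{q\sim p}(z_q-z_p)+(1+{\rm i}\omega)z_p-z_p|z_p|^2,\qquad p\in\mathbb{Z}^2.
\end{equation}
It is solved by $z_p(t)=r_pe^{{\rm i}(\omega t+\theta_p)}$, with constants $r_p>0$ and $\theta_p$, exactly when
\[
	\alpha\sum_{q\sim p}\big(r_q\cos(\theta_q-\theta_p)-r_p\big)+r_p(1-r_p^2)=0,
	\qquad
	\sum_{q\sim p}r_q\sin(\theta_q-\theta_p)=0.
\]
In the anti-continuum limit $\alpha\to0^+$ the first equation gives $r_p=1$. The second then becomes the case $H=\sin$ of the system studied in \cite{B1} and here:
\begin{equation}\label{Phase}
	F_p(\theta):=\sum_{q\sim p}H(\theta_q-\theta_p)=0,\qquad p\in\mathbb{Z}^2.
\end{equation}
The unknowns $\theta_p$ belong to $S^1=\mathbb{R}/2\pi\mathbb{Z}$, and we make the following assumption throughout.

\begin{hyp}\label{Hyp}
	The function $H:\mathbb{R}\to\mathbb{R}$ is continuous, odd and $2\pi$-periodic.
\end{hyp}

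\noindent This is weaker than \cite[Hypothesis~3.1]{B1}, which also requires $H$ to be smooth with $H'>0$ on $(-\frac{\pi}{2},\frac{\pi}{2})$.

\subsection{Outline of the Paper}

Section~\ref{sec:Def} recalls the definition of a rotating wave. Section~\ref{sec:Finite} treats finite lattices, and Section~\ref{sec:Infinite} completes the proof of the theorem. Section~\ref{sec:Shape}, on which the theorem does not depend, recovers the further properties of the wave that are recorded in \cite{B1}.

\section{Rotating Wave Solutions of the Phase Equations}\label{sec:Def}

Let $R(i,j)=(j,1-i)$ be the clockwise quarter turn of $\mathbb{Z}^2$ about the point $(\frac12,\frac12)$, and set
\[
	X=\Big\{\theta:\mathbb{Z}^2\to S^1\ :\ \theta_{Rp}=\theta_p+\frac{\pi}{2}\ \text{ for all }p\Big\}.
\]

\begin{defn}[{\cite[Remark~1]{B1}}]
	A {\bf rotating wave} is a solution of $(\ref{Phase})$ which belongs to $X$.
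\end{defn}

\noindent For the oscillations $z_p(t)=e^{{\rm i}(\omega t+\theta_p)}$, membership of $X$ says that a quarter turn in space advances time by a quarter of a period.

The centre of rotation is not a lattice point, so every orbit of $R$ has exactly four elements. An element of $X$ is therefore specified by choosing one phase freely on each orbit. Thus $X$ is a countable product of circles. In particular it is nonempty, and it is compact and metrizable in the topology of pointwise convergence.

\section{Existence on Finite Lattices}\label{sec:Finite}

For $N\geq1$ let $B_N=\{1-N,\dots,N\}^2$, a square which $R$ maps onto itself. The truncation of $F$ to this square is
\[
	F^N_p(\theta)=\sum_{q\sim p,\ q\in B_N}H(\theta_q-\theta_p),\qquad p\in B_N.
\]

\begin{lemma}\label{lem:Finite}
	For each $N\geq1$ there exists $\theta^{(N)}\in X$ such that $F^N_p(\theta^{(N)})=0$ for all $p\in B_N$.
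\end{lemma}

\begin{proof}
	Since $H$ is odd and $2\pi$-periodic, it has mean zero, and $G(x)=\int_0^xH(s)\,ds$ is even and $2\pi$-periodic. Hence the energy
	\[
		E_N(\theta)=\sum_{\{p,q\}\subset B_N,\ q\sim p}G(\theta_q-\theta_p)
	\]
	is a well-defined $C^1$ function of the phases in $B_N$, and $\partial E_N/\partial\theta_p=-F^N_p$. Let $\theta^{(N)}$ minimize $E_N$ over the compact set $X$.

	Fix $p\in B_N$. Adding the same number $t$ to the phases at $p$, $Rp$, $R^2p$ and $R^3p$ keeps $\theta^{(N)}$ in $X$. Differentiating the energy at $t=0$ therefore gives
	\[
		\sum_{k=0}^3F^N_{R^kp}(\theta^{(N)})=0.
	\]
	The four terms are equal, because $R$ preserves $B_N$, adjacency, and the phase differences of any element of $X$. So each of them is zero.
\end{proof}

\section{Existence on the Infinite Lattice}\label{sec:Infinite}

The following result contains \cite[Theorem~5.1]{B1}.

\begin{thm}\label{thm:Main}
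	If $H$ satisfies Hypothesis~\ref{Hyp}, then $(\ref{Phase})$ has a rotating wave solution.
\end{thm}

\begin{proof}
	By compactness, a subsequence of the $\theta^{(N)}$ converges pointwise to some $\theta\in X$. Fix $p\in\mathbb{Z}^2$. Once $B_N$ contains $p$ and its four neighbours, we have $F_p(\theta^{(N)})=F^N_p(\theta^{(N)})=0$. As $F_p$ is a continuous function of five phases, $F_p(\theta)=0$.
\end{proof}

\section{The Shape of the Wave}\label{sec:Shape}

The proof of the theorem is now complete. The construction in \cite{B1} also yields information which is not part of its statement: a reflection symmetry, together with bounds and monotonicity on the wedge
\[
	\Lambda=\{(i,j):1\leq j<i\}.
\]
Monotonicity along columns is stated there without proof \cite[Lemma~5.5]{B1}. We make no such claims under Hypothesis~\ref{Hyp} alone. When $H$ is increasing as in \cite{B1}, however, a wave with all of these properties can be built directly on the infinite lattice. We use the symmetry reduction of Paullet and Ermentrout \cite{PE}, and replace their flow by its Euler scheme, which is a monotone iteration of the classical kind \cite{Sattinger}.

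\begin{proposition}\label{prop:Shape}
	Assume in addition that $H$ is $C^1$ and $H'>0$ on $(-\frac{\pi}{2},\frac{\pi}{2})$. Then there is a rotating wave such that $\theta_{j,i}=-\theta_{i,j}$ on $\mathbb{Z}^2$, $\theta_{i,i}=0$ for $i\geq1$, and
	\[
		0<\theta_{i,j}\leq\frac{\pi}{4},\qquad
		\theta_{i,j+1}\leq\theta_{i,j}\leq\theta_{i+1,j}\qquad\text{for all }(i,j)\in\Lambda.
	\]
\end{proposition}

\begin{proof}
	Let $W=\{(i,j):1\leq j\leq i\}$, and let $K$ be the set of maps $u:W\to[0,\frac{\pi}{4}]$ which vanish on the diagonal.

	{\em \underline{Step 1: Symmetry.}} The rotation $R$ and the reflection $S(i,j)=(j,i)$ generate the symmetry group of a square. This group also acts on $S^1$, by $Rx=x+\frac{\pi}{2}$ and $Sx=-x$. Each of its orbits in $\mathbb{Z}^2$ meets $W$ exactly once. The only nontrivial element fixing a point of $W$ is $S$, which fixes just the diagonal, and $S$ also fixes $0\in S^1$. Hence every $u\in K$ extends to $\mathbb{Z}^2$ by the rule $u_{gp}=gu_p$. The extension lies in $X$ and satisfies $F_{Rp}(u)=F_p(u)$ and $F_{Sp}(u)=-F_p(u)$. Thus $F(u)$ vanishes on the diagonal, and it vanishes everywhere as soon as it does so on $\Lambda$.

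	The only neighbours of $\Lambda$ outside $W$ lie in the row $j=0$. Since $(i,0)=RS(i,1)$, the values there are $u_{i,0}=\frac{\pi}{2}-u_{i,1}$, which we regard as real numbers in $[\frac{\pi}{4},\frac{\pi}{2}]$.

	{\em \underline{Step 2: Iteration.}} Let $L$ be the maximum of $H'$ on $[-\frac{\pi}{2},\frac{\pi}{2}]$. For $u\in K$ define $Tu$ to be zero on the diagonal and
	\begin{equation}\label{T}
		(Tu)_p=u_p+\frac{1}{5L}\sum_{q\sim p}H(u_q-u_p),\qquad p\in\Lambda.
	\end{equation}
	The right side is nondecreasing in each of its five variables on $[0,\frac{\pi}{2}]^5$. For $p=(i,1)$ it remains nondecreasing on $K$ after the substitution $u_{i,0}=\frac{\pi}{2}-u_p$, since its derivative in $u_p$ is then at least $1-(3L+2L)/(5L)=0$. So $T$ preserves the pointwise order on $K$.

	Lowering $u_p$ to $0$ makes every term of the sum in $(\ref{T})$ nonnegative, and raising $u_p$ to $\frac{\pi}{4}$ makes every term nonpositive. This includes the term $H(\frac{\pi}{2}-2u_p)$ when $p=(i,1)$. Therefore $0\leq(Tu)_p\leq\frac{\pi}{4}$, and $T$ maps $K$ into $K$. It follows that the iterates $0\leq T0\leq T^20\leq\cdots$ converge pointwise to some $\theta\in K$. By continuity $T\theta=\theta$, so by Step~1 the extension of $\theta$ is a rotating wave.

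	{\em \underline{Step 3: Inequalities.}} Suppose that $u\in K$ satisfies $u_{i,j+1}\leq u_{i,j}\leq u_{i+1,j}$ on $\Lambda$, as $u=0$ does, and let $p\in\Lambda$. Moving $p$ one step to the right decreases none of the entries of $u|_W$ on which $(Tu)_p$ depends, so it does not decrease $(Tu)_p$. Moving $p$ one step up either reaches the diagonal, where $Tu=0$, or increases none of the five variables in $(\ref{T})$; for $p=(i,1)$ this uses $u_{i,1}\leq u_{i,0}$. Hence $Tu$ satisfies the same inequalities, and in the limit so does $\theta$.

	Finally, suppose that $\theta_{i,j}=0$ for some $(i,j)\in\Lambda$, and take $j$ minimal. Then $\theta_{i,j-1}\in(0,\frac{\pi}{2}]$, which gives the contradiction $F_{i,j}(\theta)\geq H(\theta_{i,j-1})>0$.
\end{proof}

\begin{rmk}
	Reading down the right side of $B_N$, the phases of this wave are
	\[
		0=\theta_{N,N}\leq\dots\leq\theta_{N,1}\leq\frac{\pi}{2}-\theta_{N,1}\leq\dots\leq\frac{\pi}{2}-\theta_{N,N}=\frac{\pi}{2}.
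	\]
	Each further side adds $\frac{\pi}{2}$. The phase thus runs monotonically from $0$ to $2\pi$ around every concentric square ring.
\end{rmk}

\begin{rmk}
	The wave $\theta$ of Proposition~\ref{prop:Shape} is the one constructed in \cite{B1}. The latter is a pointwise limit $\bar\theta\in K$ of solutions $v$ of $F^N(v)=0$, which have the symmetries of Step~1, vanish on the diagonal of $W\cap B_N$, and take values in $[0,\frac{\pi}{4}]$ on $\Lambda\cap B_N$. Suppose that $v-\theta$ has a positive maximum on $\Lambda\cap B_N$, and let $p$ be a leftmost point attaining it. Then $v_q-v_p\leq\theta_q-\theta_p$ for every neighbour $q\in B_N$, strictly so for the left neighbour. Since $\theta$ is nondecreasing along rows, we obtain the contradiction
	\[
		0=F^N_p(v)<F^N_p(\theta)\leq F_p(\theta)=0.
	\]
	Hence $\bar\theta\leq\theta$. Conversely, $\bar\theta$ is a fixed point of $T$, so $T^n0\leq\bar\theta$ for all $n$, and $\theta\leq\bar\theta$.
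\end{rmk}

\end{document}
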